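\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dist}{\operatorname{dist}}

\title[Fractal Strichartz estimates in higher dimensions]{Fractal Strichartz estimates for the wave equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Strichartz estimates for the wave equation in $\R^{n+1}$, $n\ge4$, with respect to $\alpha$-dimensional measures. We prove the sharp estimate conjectured by Cho, Ham and Lee for every $q\ge2$ when $\alpha\ge n-\frac2{n-1}$ or $\alpha\le\frac n2-\frac1{2\lfloor n/2\rfloor}$. Between these two ranges we improve the known $L^2$ bounds for every $\alpha\ne\frac{n+1}2$.
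\end{abstract}
\maketitle

\section{Introduction}

Let $u$ be the solution of the Cauchy problem
\begin{equation}\label{wveq}
\partial_t^2u-\Delta u=0,\qquad u(\cdot,0)=f,\quad \partial_tu(\cdot,0)=g
\end{equation}
in $\R^n\times\R$. We ask how much regularity is needed for the estimate
\begin{equation}\label{fstr}
\|u\|_{L^q(d\mu)}\lesssim\|f\|_{H^s}+\|g\|_{H^{s-1}}
\end{equation}
when $\mu$ is a fractal measure in the following sense.

\begin{defn}
A compactly supported positive Borel measure $\mu$ on $\R^{n+1}$ is $\alpha$-dimensional if $\langle\mu\rangle_\alpha:=\sup_{z,\,r>0}r^{-\alpha}\mu(B(z,r))$ is finite.
\end{defn}

The answer is known for $\alpha>n$ (see \cite{CHL}), so we assume $0<\alpha\le n$. For $n\ge3$ and $2\le q\le\infty$, Cho, Ham and Lee \cite{CHL} showed that $s$ must be at least
\begin{equation}\label{nec}
s(\alpha,q,n)=\frac n2-\frac\alpha q+\max\Big\{0,\ \frac{\alpha+1}{2q}-\frac{n-1}4\Big\}.
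\end{equation}
They conjectured that \eqref{fstr} holds whenever $s>s(\alpha,q,n)$, and proved this for $n=3$. The case $n=2$ had been treated by Wolff \cite{Wo} and Erdo\u gan \cite{Er}.

Much less is known for $n\ge4$. When $q=2$, the conjecture holds for $\alpha\le\frac{n-1}2$ by the dispersive estimate (see Rogers \cite{Ro}). Harris \cite{Ha} improved the bounds of \cite{CHL} for $\alpha>\frac{n+1}2$. Recently Du, Harris and Li \cite{DHL} improved them again and obtained the conjecture for $n=4$, $q=2$, $\alpha\ge\frac{19}5$. They also showed that it fails for $q=2$ if $n\ge6$ and $\frac{n+1}2<\alpha<n-\frac2{n-3}$. For $n\ge5$ and $q=2$, no sharp estimate was known for any $\alpha\in(\frac{n-1}2,n)$. For larger $q$, Wang \cite{Wa} obtained weighted estimates from the work of Ou and Wang \cite{OW}; they include the conjectured one for $\alpha\le n-1$ and $q\ge\frac{2(n+4)}{n+2}$.

We extend the sharp range from both ends, in every dimension. Set
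\[
\alpha_*=\frac n2-\frac1{2\lfloor n/2\rfloor},\qquad \alpha^*=n-\frac2{n-1}.
\]

\begin{theorem}\label{wave}
Let $n\ge4$, and let $\mu$ be $\alpha$-dimensional with $0<\alpha\le\alpha_*$ or $\alpha^*\le\alpha\le n$. Then the solution of \eqref{wveq} satisfies \eqref{fstr} provided that
\begin{equation}\label{scon}
s>\begin{cases}s(\alpha,q,n),&2\le q\le\infty,\\ s(\alpha,2,n),&1\le q\le2.\end{cases}
\end{equation}
\end{theorem}

This follows from an estimate for the cone. Let $\Gamma_R=\{(\xi,|\xi|):R\le|\xi|\le2R\}$, and let $\Gamma_R(1)$ be its unit neighborhood. For $3\le k\le n+1$ define
\begin{align*}
\kappa^*&=\max\Big\{\frac\alpha{n+1},\ \frac{\alpha-n+2}2\Big\},\\
\kappa_k&=\max\Big\{0,\ \frac{\alpha-n+k-1}2,\ \frac{(k-1)(2\alpha-n)+1}{2k}\Big\},
\end{align*}
and put $\kappa=\min\{\kappa^*,\kappa_3,\dots,\kappa_{n+1}\}$.

\begin{theorem}\label{cone}
Let $n\ge4$, $0<\alpha\le n$, and let $\mu$ be an $\alpha$-dimensional measure supported in $\overline{B(0,1)}$. The estimate
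\begin{equation}\label{frac}
\|\widehat f\|_{L^q(d\mu)}\le C\langle\mu\rangle_\alpha^{1/q}R^s\|f\|_2
\end{equation}
holds for all $R\gg1$ and all $f$ supported in $\Gamma_R(1)$, with $C=C(n,\alpha,q,s)$, in each of the following cases:
\begin{enumerate}
\item[(i)] $q=2$ and $s>\frac{n-\alpha+\kappa}2$;
\item[(ii)] $\alpha\le\alpha_*$ or $\alpha\ge\alpha^*$, and $s$ satisfies \eqref{scon}.
\end{enumerate}
\end{theorem}

\begin{rmk}
For $n=4$ the exponent $\kappa$ equals
\[
0,\qquad \frac{4\alpha-7}6,\qquad \frac\alpha5,\qquad \frac{\alpha-2}2
\]
on $(0,\frac74]$, $[\frac74,\frac52]$, $[\frac52,\frac{10}3]$, $[\frac{10}3,4]$, respectively. The first and last values are sharp. We do not settle the conjecture for $n=4$ and $\frac74<\alpha<\frac{10}3$. For $n\ge6$ the counterexample of \cite{DHL} shows that $\alpha^*$ cannot be lowered by more than $\frac4{(n-1)(n-3)}$.
\end{rmk}

The proof uses the broad--narrow method of Bourgain and Guth \cite{BG}, with the narrow part handled by decoupling and rescaling as in Du and Zhang \cite{DZ} and Harris \cite{Ha}. The new point is the treatment of the broad part. Instead of applying a multilinear or broad restriction theorem, we use transversality only to regularize the support of the measure, and then return to a \emph{linear} estimate on the regular set.

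We exploit the regularity in two ways. First, the regular set has few points in light planks. This property survives Lorentz rescaling, so we can iterate the dichotomy through all degrees of transversality, which gives $\kappa^*$. Second, the $TT^*$ kernel on the regular set factors into operators acting at single scales, which gives $\kappa_k$.

Several of the tools are borrowed. Iterating the Loomis--Whitney inequality over scales is the idea of Guth's proof of the multilinear Kakeya inequality \cite{Gu}. Uniform subsets are used as in \cite{KS}, and power means of a weight over planks as in \cite{CIW}. The factorization is of fast Fourier transform type, as in \cite{CDY} and in work on the fractal uncertainty principle \cite{DJ}.

\subsubsection*{Average decay estimate}
By duality, Theorem \ref{cone} gives
\[
\int_{\Gamma_1}|\widehat\mu(R\xi)|^2d\sigma(\xi)\lesssim_\varepsilon R^{-\alpha+\kappa+\varepsilon}\|\mu\|\langle\mu\rangle_\alpha .
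\]
For $\alpha\le\alpha^*$ the decay rate is at least $\frac{n\alpha}{n+1}$, which is the rate obtained in \cite{DZ} for the sphere in $\R^{n+1}$.

\subsubsection*{The divergence set}
Let $\mathcal D_n(s)$ be the supremum, over $f\in H^s(\R^n)$, of the Hausdorff dimension of the set where $e^{it\sqrt{-\Delta}}f$ fails to converge to $f$ as $t\to0$. Barcel\'o, Bennett, Carbery and Rogers \cite{BB} gave the lower bound $\max\{n-2s,\,n+2-4s\}$ for $\frac12<s\le\frac n2$, and this is conjectured in \cite{HKL} to be the exact value. Ham, Ko and Lee \cite{HKL} showed that $\mathcal D_n(s)\le\alpha$ if \eqref{frac} holds with $q=2$ and some exponent smaller than $s$. Hence we have the following.

\begin{corollary}
Let $n\ge4$. Then
\[
\mathcal D_n(s)=\begin{cases}n+2-4s,&\frac12<s\le\frac n{2(n-1)},\\[2pt] n-2s,&\frac n4+\frac1{4\lfloor n/2\rfloor}<s\le\frac n2.\end{cases}
\]
\end{corollary}

The first identity was known only for $n=4$, $s\le\frac{11}{20}$ \cite{DHL}, and the second only for $s\ge\frac{n+1}4$.

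\subsubsection*{Organization of the paper}
Section \ref{sec:broad} contains the broad estimates. In Section \ref{sec:rescaling} we deduce linear estimates from them and prove Theorems \ref{cone} and \ref{wave}. In Section \ref{sec:sharp} we compare the exponents with the known upper and lower bounds.

\section{Broad estimates}\label{sec:broad}

We work at unit frequency, in null coordinates $z=(z_-,z',z_+)\in\R\times\R^{n-1}\times\R$, and call $z_+$ the time. For $\eta\in\R^{n-1}$ set
\[
\xi(\eta)=\big(1,\eta,\tfrac12|\eta|^2\big),\qquad \nu(\eta)=\big(\tfrac12|\eta|^2,-\eta,1\big).
\]
The vector $\nu(\eta)$ is normal to the cone at $\xi(\eta)$, and is its image under a fixed orthogonal map. Define
\[
Ef(z)=\int_{[0,1)^{n-1}}\int_1^2e^{i\lambda\xi(\eta)\cdot z}f(\lambda,\eta)\,d\lambda\,d\eta .
\]
We say that $f$ \emph{lives on} $\Omega\subset[0,1)^{n-1}$ if $f(\lambda,\eta)=0$ for $\eta\notin\Omega$. For a finite set $X\subset\Z^{n+1}$, let $\Lambda(X,\Omega)$ be the least constant such that
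\[
\sum_{x\in X}|Ef(x)|^2\le\Lambda(X,\Omega)\|f\|_2^2
\]
for all $f$ living on $\Omega$. A \emph{$\delta$-cap} $\tau$ is a dyadic cube of side $\delta$ in $[0,1)^{n-1}$. We write $\eta_\tau$ for its lowest corner and $f_\tau=f\chi_\tau(\eta)$.

Translating or differentiating $Ef$ multiplies $f$ by a bounded function. So, by the Sobolev inequality, an $\ell^q(X)$ bound for $Ef$ implies the same bound for $x\mapsto\sup_{x+[0,r]^{n+1}}|Ef|$, $r\ge1$, with a loss of $O(r^{n+1})$. We use this without comment. From Plancherel's theorem we also have, for intervals $I$ with $|I|\ge1$,
\begin{equation}\label{triv}
\sum_{x\in\Z^{n+1},\ x_+\in I}\ \sup_{x+[0,1]^{n+1}}|Ef|^2\lesssim|I|\,\|f\|_2^2 .
\end{equation}

For $a,\rho\ge1$, an \emph{$(a,\rho)$-plank with direction $\eta$} is a translate of
\[
\{z:\ |\xi(\eta)\cdot z|\le a,\ \ |z'+z_+\eta|\le a\rho,\ \ |z_+|\le a\rho^2\}.
\]

\begin{defn}
Let $\gamma,R\ge1$, and let $X\subset\Z^{n+1}$ be a finite set whose times lie in an interval of length $R$. We call $X$ a $(\gamma,R)$-set if each ball of radius $a\in[1,R]$ contains at most $\gamma a^\alpha$ points of $X$. For nonempty $\Omega$, we call $X$ a $(\gamma,R,\omega,\Omega)$-set if
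\[
\#(X\cap P)\le\gamma a^\alpha\rho^\omega
\]
for every $(a,\rho)$-plank $P$ with direction in $\Omega$ and $a\rho^2\le R$.
\end{defn}

An $(a,\rho)$-plank is covered by $O(\rho)$ balls of radius $a\rho$. So a $(\gamma,R)$-set is an $(O(\gamma),R,\alpha+1,\Omega)$-set for every $\Omega$.

\subsubsection*{The broad part of a function}
Let $M$ be a positive even integer and $K$ a large power of $2$. Put
\[
H=K^M,\qquad L=M^2,\qquad A=(n+2)\big((n+1)\log_2H+1\big)^{2L}.
\]
From now on $C$ denotes a constant that is independent of $M$ and $K$, while the constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $M$. In particular $(\log K)^{O(1)}\lesssim H$ and $(K^C)^M=H^C$.

A family $\Theta$ of $A$ distinct $H^{-1}$-caps is \emph{$k$-transverse} if
\[
|\xi(\eta_{\theta_1})\wedge\dots\wedge\xi(\eta_{\theta_k})|\ge K^{-2n}
\]
for all distinct $\theta_1,\dots,\theta_k\in\Theta$. With $B_x=x+[0,K^2)^{n+1}$, define
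\[
\Br_kf(x)=\max_{\Theta\ k\text{-transverse}}\ \min_{\theta\in\Theta}\|Ef_\theta\|_{L^\infty(B_x)} .
\]
We set $\Br_kf=0$ if there is no such family; thus $\Br_{n+2}f=0$. Finally let
\begin{equation}\label{omega}
\omega_k=\alpha+\frac{n+1-\max\{\alpha,k\}}k,\qquad 3\le k\le n+1 .
\end{equation}

\begin{theorem}\label{broad}
Let $3\le k\le n+1$ and $R\le K^L$, and let $X$ be a nonempty $(\gamma,R)$-set. For every $f\in L^2$ there are an $H^{-1}$-cap $\theta$ and a set $X'\subset X$ such that
\begin{equation}\label{br}
\sum_{x\in X}\Br_kf(x)^2\lesssim H^C\Lambda(X',\theta)\|f\|_2^2
\end{equation}
and the following hold.
\begin{enumerate}
\item[(a)] $X'$ is an $(O(H^C\gamma),R,\omega_k,\theta)$-set.
\item[(b)] If $N(D)$ is the largest number of points of $X$ in a cube of side $D$, then
\[
\Lambda(X',\theta)\lesssim H^C\max_{1\le D\le R}\min\Big\{D,\ D^{-\frac{(k-1)n-1}{2k}}N(D)^{\frac{k-1}k}\Big\}.
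\]
\end{enumerate}
\end{theorem}

\subsubsection*{Passing to a regular subset}
An \emph{$i$-cube} is a dyadic cube of side $K^i$. Let $x_{(i)}$ be the lowest corner of the $i$-cube containing $x$. For $i\ge M$ the \emph{digit of $x$ at level $i$} is
\[
K^{M-i}\big(x_{(i-M)}-x_{(i)}\big)\in G:=\{0,\dots,H-1\}^{n+1}.
\]
A \emph{pattern of $X$ at level $i$} is the set of level $i$ digits of the points of $X$ in one $i$-cube. We partition $G$ into \emph{$\eta$-slabs}, the level sets of $c\mapsto\lfloor\xi(\eta)\cdot c\rfloor$. We partition it further into \emph{$\eta$-tubes}, the level sets of $c\mapsto(\lfloor\xi(\eta)\cdot c\rfloor,\lfloor c'+c_+\eta\rfloor)$. Each $\eta$-tube lies within $O(1)$ of a line parallel to $\nu(\eta)$.

\begin{lemma}\label{regular}
Let $X\subset\Z^{n+1}$ be finite and nonempty, and let $w:X\to(0,\infty)$. Suppose that a $k$-transverse family $\Theta(x)$ is given for each $x\in X$. Then there is $X'\subset X$ with $\sum_Xw\lesssim H^C\sum_{X'}w$, and there are distinct caps $\theta_1,\dots,\theta_k\in\bigcap_{x\in X'}\Theta(x)$, with corners $\eta_1,\dots,\eta_k$, having the following properties.

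There are numbers $1=m_0\le\dots\le m_L$ with $m_i\le N(K^i)$, and numbers $s_i,t_i,g_i\ge1$ for $M\le i\le L$. Put $N_i=m_i/m_{i-M}$. For every pattern $S$ of $X'$ at level $i$ and every $j\le k$:
\begin{enumerate}
\item[(1)] $\#S\le N_i$, and at most $N_i/s_i$ of the $\eta_j$-slabs meet $S$;
\item[(2)] each $\eta_j$-slab contains at most $2s_i$ points of $S$, and each $\eta_j$-tube contains at most $2t_i$.
\end{enumerate}
Moreover, $g_Mg_{2M}\cdots g_L\lesssim H^C$ and
\begin{equation}\label{LW}
s_i\lesssim K^Cg_iN_i^{1-\frac1k}H^{\frac{n+1-k}k},\qquad t_i\lesssim\min\big\{H,\ K^Cg_iN_i^{\frac1k}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
All the numbers will be powers of $2$, so there are $O(H^C)$ possibilities for the caps and the numbers together. We may therefore treat each $L$-cube separately and then pigeonhole over these data. So assume that $X$ lies in one $L$-cube. After a logarithmic loss we may also assume that $w$ is constant up to a factor of $2$.

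Call a set \emph{uniform} if, for each $1\le i\le L$, all the $i$-cubes meeting it contain the same number of $(i-1)$-cubes meeting it, and this number is a power of $2$. Pigeonholing for $i=1,\dots,L$ in turn shows that every set has a uniform subset containing a fraction $\gtrsim(\log K)^{-L}$ of its points. Let $X_1$ be such a subset of $X$, and let $m_i$ be the number of its points in an $i$-cube which it meets. Every pattern of $X_1$ at level $i$ has exactly $N_i$ points.

For $x\in X_1$ and $\theta\in\Theta(x)$, consider the level $i$ pattern of $X_1$ in the cube containing $x$. Count its points in the $\eta_\theta$-slab, and in the $\eta_\theta$-tube, through the digit of $x$. Rounding down to powers of $2$ gives numbers $s_i(x,\theta)$ and $t_i(x,\theta)$. The list of these numbers, for $M\le i\le L$, takes at most $A/(n+2)$ values. Hence $k$ of the caps in $\Theta(x)$ have the same list.

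Now pigeonhole in $x$ to fix these $k$ caps and their common list $(s_i,t_i)$, and pass to a uniform subset once more. The resulting set $X'$ satisfies $\#X_1\lesssim H^C\#X'$. Its patterns at level $i$ have a common cardinality, which we write as $N_i/g_i$. By telescoping, $g_Mg_{2M}\cdots g_L=\#X_1/\#X'$.

A pattern $S$ of $X'$ is contained in a pattern $S_1$ of $X_1$, and each $\eta_j$-slab meeting $S$ contains between $s_i$ and $2s_i$ points of $S_1$. The same holds for tubes with $t_i$. This proves (1) and (2), and shows that at most $N_i/t_i$ of the $\eta_j$-tubes meet $S$.

By transversality, the intersection of $k$ slabs, one for each $\eta_j$, has $O(K^CH^{n+1-k})$ points. Thus
\[
N_i/g_i\lesssim K^C(N_i/s_i)^kH^{n+1-k}.
\]
Next we use the Loomis--Whitney inequality $(\#S)^{k-1}\le\prod_{j\le k}\#\pi_jS$ for $S\subset\Z^{n+1}$, where $\pi_j$ deletes the $j$-th coordinate. Apply it in a basis that begins with $\nu(\eta_1),\dots,\nu(\eta_k)$. Changing the basis and rounding to the lattice cost $O(K^C)$, so
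\[
(N_i/g_i)^{k-1}\lesssim K^C(N_i/t_i)^k .
\]
Since a tube has $O(H)$ points, these two inequalities give \eqref{LW}.
\end{proof}

To prove Theorem \ref{broad}, we may assume that $\Br_kf>0$ on $X$. Apply Lemma \ref{regular} with $w=(\Br_kf)^2$ and with $\Theta(x)$ a family attaining the maximum, and take $\theta=\theta_1$. On $X'$ we have $\Br_kf(x)\le\|Ef_\theta\|_{L^\infty(B_x)}$, so \eqref{br} holds. It remains to prove (a) and (b).

\subsubsection*{Counting points in planks}

\begin{proof}[Proof of Theorem \ref{broad} (a)]
For $i>L$ put $m_i=m_L$ and $N_i=s_i=t_i=g_i=1$. Let $P$ be an $(a,\rho)$-plank with direction in $\theta$ and $a\rho^2\le R$. Let $p,l\ge0$ be the least integers with $a\le H^p$ and $\rho\le H^l$. Since $H^{p+2l}\le H^3R$, we have $m_{jM}\lesssim H^C\gamma H^{j\alpha}$ for $j\le p+2l$.

The plank meets $O(1)$ cubes of level $\min\{L,(p+2l)M\}$. We descend from there through the levels $jM$. Let $z$ be the difference of two points of $P$ in the same $jM$-cube. The direction of $P$ is $\eta_1+O(H^{-1})$, so
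\[
|\xi(\eta_1)\cdot z|\lesssim a+H^{j-1},\qquad |z'+z_+\eta_1|\lesssim a\rho+H^{j-1}.
\]
Hence, within one $jM$-cube, the digits of the points of $P$ lie in $O(1)$ $\eta_1$-slabs if $j>p$, and in $O(1)$ $\eta_1$-tubes if $j>p+l$. Using (1), (2) and then \eqref{LW}, we get
\begin{align*}
\#(X'\cap P)&\lesssim m_{pM}\prod_{p<j\le p+l}s_{jM}\prod_{p+l<j\le p+2l}t_{jM}\\
&\lesssim H^Cm_{pM}^{\frac1k}\,m_{(p+l)M}^{1-\frac1k}\,\rho^{\frac{n+1-k}k}\min\Big\{\rho,\ \Big(\frac{m_{(p+2l)M}}{m_{(p+l)M}}\Big)^{\frac1k}\Big\}.
\end{align*}
For either term of the minimum, each of the numbers $m_i$ appears with a nonnegative total exponent, so we may insert the upper bounds for them. The first term gives $H^C\gamma a^\alpha\rho^{\alpha+(n+1-\alpha)/k}$, and the second gives $H^C\gamma a^\alpha\rho^{\alpha+(n+1-k)/k}$.
\end{proof}

\subsubsection*{Factorization of the kernel}
Let
\[
\langle z,w\rangle=z_-w_++z_+w_--z'\cdot w',\qquad Q(z)=\tfrac12\langle z,z\rangle .
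\]
Then $\nabla Q(\nu(\eta))=\xi(\eta)$, and
\begin{equation}\label{square}
2Q(z)=2z_+\,\xi(\eta)\cdot z-|z'+z_+\eta|^2 .
\end{equation}
The following is the estimate at a single scale.

\begin{lemma}\label{onescale}
Let $S$ and $\tilde S$ be subsets of patterns of $X'$ at levels $i$ and $j$, each contained in one $\eta_1$-slab. For $\lambda\ne0$, the matrix $(e^{i\lambda\langle c,d\rangle/H})_{c\in S,\,d\in\tilde S}$ has operator norm
\[
\lesssim K^C(|\lambda|+|\lambda|^{-1})^{n+1}H^{\frac{n+1-k}{2k}}(N_iN_j)^{\frac{k-1}{2k}} .
\]
\end{lemma}

\begin{proof}
By (2) the norm is $O((s_is_j)^{1/2})$. We claim that it is also
\begin{equation}\label{second}
\lesssim K^C(|\lambda|+|\lambda|^{-1})^{n+1}H^{\frac{n+1-k}2}\Big(\frac{N_iN_j}{s_is_j}\Big)^{\frac{k-1}2}.
\end{equation}
The lemma follows by taking the geometric mean of the two bounds with weights $\frac{k-1}k$ and $\frac1k$.

Divide $S$ into classes according to the slabs for $\eta_2,\dots,\eta_k$. By (1) there are at most $(N_i/s_i)^{k-1}$ classes. Divide $\tilde S$ in the same way. It suffices to bound the submatrix of one pair of classes by the right side of \eqref{second} without its last factor.

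Each class lies within $O(K^C)$ of a translate of the $(n+1-k)$-dimensional space
\[
W=\{z:\ \xi(\eta_1)\cdot z=\dots=\xi(\eta_k)\cdot z=0\}.
\]
For $z\in W$ we have $\langle z,z\rangle=-|z'+z_+\eta_1|^2$ by \eqref{square}, and also
\[
(z'+z_+\eta_1)\cdot(\eta_2-\eta_1)+\tfrac12z_+|\eta_2-\eta_1|^2=0 .
\]
As $|\eta_2-\eta_1|\gtrsim K^{-2n}$, it follows that $-\langle z,z\rangle\gtrsim K^{-C}|z|^2$ on $W$.

Consider $F(z)=\sum_da_de^{i\lambda\langle z,d\rangle/H}$, where $d$ runs over one class of $\tilde S$. By the last inequality, any ball of radius $1/H$ in the dual of $W$ contains the frequencies of at most $O(K^C(1+|\lambda|^{-1})^{n+1})$ of the terms. So, on any disc of radius $O(H)$ parallel to $W$, Plancherel's theorem gives
\[
\int|F|^2\lesssim K^C(1+|\lambda|^{-1})^{n+1}H^{n+1-k}\sum_d|a_d|^2 .
\]
Integrate this over an $O(K^C)$-ball of translates of the disc, and use the Sobolev inequality on the unit cubes at the points of a class of $S$. The derivatives cost at most $O((1+|\lambda|)^{n+1})$ in the norm, and \eqref{second} follows.
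\end{proof}

\begin{proof}[Proof of Theorem \ref{broad} (b)]
\emph{Step 1: localization.} Take nonnegative $\chi\in C_c^\infty((\frac12,3))$ and $\chi_1\in C_c^\infty(\R^{n-1})$ which equal $1$ on $[1,2]$ and on $[0,1]^{n-1}$. By $TT^*$, $\Lambda(X',\theta)$ is at most the norm of the matrix $(\mathcal K(x-y))_{x,y\in X'}$, where
\[
\mathcal K(z)=\iint e^{i\lambda\xi(\eta)\cdot z}\chi(\lambda)\chi_1(H(\eta-\eta_1))\,d\lambda\,d\eta .
\]
Integration by parts gives $|\mathcal K(z)|\lesssim H^C(1+|z|)^{-n-2}$ unless
\begin{equation}\label{ray}
|z-z_+\nu(\eta_1)|\le C|z_+|/H .
\end{equation}

Take a Whitney decomposition of $\{(x,y):|x-y|\gtrsim H\}$ into products $I\times J$ of dyadic cubes of equal side $\ell\ge1$, with $\dist(I,J)\sim C_1H\ell$ and $C_1$ a large constant. By Schur's test, the pairs with $|x-y|\lesssim H^4$, and the products on which \eqref{ray} never holds for $z=x-y$ with $x,y\in X'$, contribute $O(H^C)$. The other products have $O(\log R)$ different sizes, and each cube occurs in $O(H^C)$ products. So it is enough to estimate one block $(X'\cap I)\times(X'\cap J)$.

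For such a block there is $T$ with $H^3\le|T|\le R$ and $\ell\le|T|/H$ such that
\begin{equation}\label{near}
x-y=T\nu(\eta_1)+O(|T|/H),\qquad \tfrac12\le(x-y)_+/T\le2
\end{equation}
on $I\times J$. The norm of the block is $O(|T|)$ by Plancherel's theorem, as in \eqref{triv}. We will show that it is also
\begin{equation}\label{goal}
\lesssim H^C|T|^{-\frac{n-1}2+\frac{n+1-k}{2k}}N(|T|)^{\frac{k-1}k}.
\end{equation}
This proves (b) with $D=|T|$.

By \eqref{square}, $\xi(\eta)\cdot z=Q(z)/z_++\frac12z_+|\eta+z'/z_+|^2$. Apply Plancherel's theorem to the Gaussian integral in $\eta$, and rescale $\lambda$ by $z_+/T$. For $z\in I-J$ this gives
\[
\mathcal K(z)=|T|^{-\frac{n-1}2}\int e^{i\lambda Q(z)/T}a(\lambda,z/T)\,d\lambda .
\]
Here $a$ may be taken compactly supported, with $\lambda\in[\frac14,6]$ on its support, and its derivatives of order at most $2n+6$ are $O(H^C)$. Writing $a$ as a Fourier integral in its second argument separates the variables $x$ and $y$. Thus, at a cost of $H^C$, it remains to bound the matrix
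\begin{equation}\label{model}
\int e^{i\lambda\varphi(x,y)}b(\lambda)\,d\lambda,\qquad \varphi(x,y)=Q(x-y)/T,
\end{equation}
where $\operatorname{supp}b\subset[\frac14,6]$ and $\|b\|_{C^2}\le1$.

\emph{Step 2: splitting the phase.} Choose the integer $e\le L$ with $K^e\le|T|<K^{e+1}$. Write $e=hM+o$ with $0\le o<M$, and put $\vartheta=K^e/T$. Then $3\le h\le M$ and $K^{-1}\le|\vartheta|\le1$. Splitting $X'\cap J$ into at most $H^{n+1}$ parts, we may assume that $y-y_{(o)}$ is a fixed vector $y^*$. For $0\le j\le h$ define
\[
x^j=x_{(jM)},\qquad y^j=y_{(o+jM)}+y^* .
\]
Then $x^0=x$ and $y^0=y$, while $x^h$ and $y^h$ are the same for all points of the block. Also
\[
x^{j-1}-x^j=H^{j-1}c,\qquad y^{j-1}-y^j=K^oH^{j-1}d,
\]
where $c$ is the digit of $x$ at level $jM$ and $d$ is the digit of $y$ at level $o+jM$. On the convex hulls of these points $\nabla\varphi=O(1)$. If only indices $j\le h-1$ are involved, \eqref{near} gives
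\begin{equation}\label{grad}
\nabla_x\varphi=-\nabla_y\varphi=\xi(\eta_1)+O(H^{-1}).
\end{equation}

For $1\le j\le h$ set $\delta_j=\varphi(x^{h-j},y^{j-1})-\varphi(x^{h-j},y^j)$. Since $Q$ is quadratic,
\begin{equation}\label{tele}
\varphi(x,y^{j-1})-\varphi(x,y^j)=\delta_j-\vartheta\Big\langle\frac{x-x^{h-j}}{H^{h-j}},\ \frac{y^{j-1}-y^j}{K^oH^j}\Big\rangle .
\end{equation}
Both vectors in the last term are bounded. Summing in $j$, we get $\varphi=\Phi+\mathcal E$, where
\[
\Phi(x,y)=\varphi(x,y^h)+\delta_1+\dots+\delta_h
\]
and $\mathcal E$ is a sum of $O(1)$ products of a bounded function of $x$ and a bounded function of $y$. Entrywise multiplication by $\mathcal E$ increases matrix norms by a factor $O(1)$. Expanding $e^{i\lambda\mathcal E}$ in a power series, we may therefore replace $\varphi$ by $\Phi$ in \eqref{model}.

Let $\psi$ be the $(n+1)$-st derivative of a nonzero, nonnegative, even function in $C_c^\infty((-\frac1{10},\frac1{10}))$. Then $\widehat\psi$ vanishes to order $n+1$ at the origin and has no zero in $[\frac14,6]$. Let $\Psi$ be the convolution of $h+2$ copies of $\psi$. Dividing $b$ by $\widehat\Psi$, we can write
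\[
\int e^{i\lambda\Phi}b(\lambda)\,d\lambda=\int b_1(r)\Psi(\Phi-r)\,dr,\qquad \|b_1\|_1\lesssim1 .
\]
So it suffices to bound the matrix $\Psi(\Phi(x,y)-r)$ uniformly in $r\in\R$.

\emph{Step 3: factorization.} The entry $\Psi(\Phi(x,y)-r)$ equals
\begin{equation}\label{path}
\int_{\R^{h+1}}\psi(-v_0)\prod_{j=1}^h\psi(v_{j-1}+\delta_j-v_j)\ \psi\big(v_h+\varphi(x,y^h)-r\big)\,dv .
\end{equation}
Suppose the integrand is nonzero. Reading the factors from the left and using \eqref{tele}, we find $v_j=\varphi(x,y)-\varphi(x,y^j)+O(1)$. Reading them from the right, we find $v_j=r-\varphi(x,y^j)+O(1)$. Hence
\begin{equation}\label{supp}
|v_j|\lesssim K^oH^j,\qquad |v_j-r+\varphi(x^{h-j},y^j)|\lesssim H^{h-j}.
\end{equation}
These conditions define a set $Z_j\subset\R$ which depends only on the pair $(x^{h-j},y^j)$. Let $\mathcal H_j$ be the direct sum of the spaces $L^2(Z_j)$ over all such pairs. Restricting each $v_j$ to $Z_j$ does not change \eqref{path}, so the matrix factors as
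\[
\ell^2\to\mathcal H_0\xrightarrow{\,U_1\,}\mathcal H_1\to\cdots\xrightarrow{\,U_h\,}\mathcal H_h\to\ell^2 .
\]
The two outer maps come from the first and last factors in \eqref{path} and have norm $O(1)$. The others are
\[
U_j\phi(x^{h-j},y^j,v)=\sum_{y^{j-1}}\int\psi(\tilde v+\delta_j-v)\,\phi(x^{h-j+1},y^{j-1},\tilde v)\,d\tilde v ,
\]
where the sum is over the $y^{j-1}$ which descend from $y^j$.

The operator $U_j$ is a direct sum over the pairs $(x^{h-j+1},y^j)$. In one summand, the rows are indexed by the digit $c$ of $x^{h-j}$ at level $(h-j+1)M$, and the columns by the digit $d$ of $y^{j-1}$ at level $o+jM$. In particular $\|U_j\|\lesssim H^{n+1}$, which we use for $j=1$ and $j=h$.

Now let $2\le j\le h-1$ and fix a summand. We have
\[
\delta_j=\beta(d)-\vartheta\langle c,d\rangle/H,\qquad \beta(d)=\varphi(x^{h-j+1},y^{j-1})-\varphi(x^{h-j+1},y^j).
\]
Translate the variable $\tilde v$ in column $d$ by $\beta(d)$. The kernel becomes $\psi(\tilde v-v-\vartheta\langle c,d\rangle/H)$, which vanishes unless $|v-\tilde v|\lesssim H$. By \eqref{grad} and \eqref{supp}, the variables in column $d$ and in row $c$ now satisfy
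\begin{align*}
\tilde v&=-K^oH^{j-1}\big(\xi(\eta_1)\cdot d+O(1)\big),\\
v&=r-\varphi(x^{h-j+1},y^j)-H^{h-j}\big(\xi(\eta_1)\cdot c+O(1)\big).
\end{align*}
Both $K^oH^{j-1}$ and $H^{h-j}$ are at least $H$. So when $v$ and $\tilde v$ are confined to an interval of length $O(H)$, the digits $c$ and $d$ are confined to $O(1)$ $\eta_1$-slabs.

Cut the line into intervals of length $H$. By orthogonality, it is enough to bound the operator with the above kernel on the whole line, with $c$ and $d$ each restricted to one slab. This is a convolution operator, and its norm is
\[
\sup_\lambda|\widehat\psi(\lambda)|\,\big\|\big(e^{i\lambda\vartheta\langle c,d\rangle/H}\big)_{c,d}\big\| .
\]
The function $\widehat\psi(\lambda)(|\lambda|+|\lambda|^{-1})^{n+1}$ is bounded, and $K^{-1}\le|\vartheta|\le1$. Hence Lemma \ref{onescale} gives
\[
\|U_j\|\lesssim K^CH^{\frac{n+1-k}{2k}}\big(N_{(h-j+1)M}\,N_{o+jM}\big)^{\frac{k-1}{2k}} .
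\]
Multiply these bounds. We have $h\le M$ and $H^h\le|T|$, and each of the two products of the numbers $N_i$ is at most $m_e\le N(|T|)$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{cone}: Rescaling}\label{sec:rescaling}

We first prove a discrete version of Theorem \ref{cone}.

\begin{theorem}\label{discrete}
Let $n\ge4$, $0<\alpha\le n$ and $\varepsilon>0$, and let $X$ be a $(\gamma,R)$-set. Then
\begin{equation}\label{d2}
\|Ef\|_{\ell^2(X)}\lesssim\gamma^{\frac12}R^{\frac\kappa2+\varepsilon}\|f\|_2 .
\end{equation}
If $q_1:=\frac{2(2n+5)}{2n+1}\le q<\infty$, then
\begin{equation}\label{dq}
\|Ef\|_{\ell^q(X)}\lesssim\gamma^{\frac1q}R^{\max\{0,\frac{\alpha+1}{2q}-\frac{n-1}4\}+\varepsilon}\|f\|_2 .
\end{equation}
\end{theorem}

\subsubsection*{Narrow estimates}
Let $2\le k\le n+1$. A family $\mathcal T$ of $K^{-1}$-caps is \emph{$k$-narrow} if there is a subspace $V\subset\R^{n+1}$ of dimension at most $k$ such that each cap contains a point $\eta$ with $\dist(\xi(\eta),V)\le K^{-2}$. For such families we need bounds of the form
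\begin{equation}\label{narrow}
\Big\|\sum_{\tau\in\mathcal T}Ef_\tau\Big\|_{L^p(B_x)}\le C_\varepsilon K^{\delta+\varepsilon}\Big(\sum_{\tau\in\mathcal T}\Big(\sum_{j\in\Z^{n+1}}\frac{\|Ef_\tau\|_{L^p(B_{x+K^2j})}}{(1+|j|)^{n+2}}\Big)^2\Big)^{\frac12}
\end{equation}
for all $\varepsilon>0$.

\begin{lemma}\label{lem:narrow}
The estimate \eqref{narrow} holds for $k$-narrow families in the following cases:
\begin{enumerate}
\item[(i)] $k\ge3$, $p=\frac{2k}{k-2}$ and $\delta=0$;
\item[(ii)] $k\ge2$, $p=\infty$ and $\delta=\frac{k-2}2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the narrow form of the cone decoupling theorem of Bourgain and Demeter \cite{BD}. See \cite[Theorem 7.1]{GLMX} and \cite{Ha}, or \cite[Section 2]{Wa} for this formulation.

Part (ii) follows from the Cauchy--Schwarz inequality and the bound $\#\mathcal T\lesssim K^{k-2}$ (compare \cite{OW}). To see this bound, note that the points $(\eta,\frac12|\eta|^2)$ in question lie within $O(K^{-2})$ of an affine plane $\Pi\subset\R^n$ of dimension at most $k-1$. Consider the polynomial $\frac12|\zeta|^2-t$ on a bounded part of $\Pi$. If $\Pi$ contains a nearly vertical direction, the derivative in that direction is $\gtrsim1$. Otherwise the Hessian is uniformly positive definite. In both cases the set where the polynomial is $O(K^{-2})$ is covered by $O(K^{k-2})$ balls of radius $K^{-1}$.
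\end{proof}

\subsubsection*{From broad to linear estimates}

\begin{proposition}\label{reduction}
Let $2\le k\le n+1$, $2\le q<p\le\infty$, $\frac1b=\frac1q-\frac1p$ and $\omega\ge0$. Suppose that \eqref{narrow} holds for $k$-narrow families, and let $\sigma\ge0$ satisfy
\begin{equation}\label{sigma}
2\sigma\ge\delta+\frac\omega b+\frac{n+1}p-\frac{n-1}2 .
\end{equation}
Suppose also that, for every even $M$, every large $K$, every $R\le K^L$ and every $(\gamma,R)$-set $X$,
\begin{equation}\label{hyp}
\|\Br_{k+1}f\|_{\ell^q(X)}\lesssim H^C\gamma^{\frac1b}R^\sigma\|f\|_2 .
\end{equation}
Then, for every $\varepsilon>0$, every $(\gamma,R,\omega,\Omega)$-set $X$ and every $f$ living on $\Omega$,
\[
\|Ef\|_{\ell^q(X)}\lesssim_\varepsilon\gamma^{\frac1b}R^{\sigma+\varepsilon}\|f\|_2 .
\]
\end{proposition}

\begin{proof}
Fix $M$ and $K$, and let $R$ be a power of $K^2$ with $K^2\le R\le K^L$. For finitely supported $w:K^2\Z^{n+1}\to[0,\infty)$ define
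\[
\mathcal S(f,w)=\Big(\sum_xw(x)^q\|Ef\|_{L^p(B_x)}^q\Big)^{\frac1q},\qquad
[w]_{R,\Omega}=\sup_P\Big(a^{-\alpha}\rho^{-\omega}\sum_{x\in P}w(x)^b\Big)^{\frac1b}.
\]
The supremum is over $(a,\rho)$-planks with direction in $\Omega$, $a\ge K^2$ and $a\rho^2\le R$. Let $\mathcal A(R)$ be the least constant such that
\[
\mathcal S(f,w)\le\mathcal A(R)[w]_{R,\Omega}\|f\|_2
\]
for all nonempty $\Omega$, all $f$ living on $\Omega$, and all $w$ supported in a time interval of length $R$. Since $\|w\|_\infty\le K^C[w]_{R,\Omega}$, \eqref{triv} gives $\mathcal A(R)\lesssim K^CR^{1/2}$. We claim that, for $R\ge K^4$,
\begin{equation}\label{rec}
\mathcal A(R)\lesssim H^CR^\sigma+A^kK^{2\sigma+\varepsilon}\mathcal A(R/K^2).
\end{equation}
We normalize so that $\|f\|_2=[w]_{R,\Omega}=1$.

Fix $x$. Call a $K^{-1}$-cap $\tau$ significant if $\|Ef_\tau\|_{L^p(B_x)}\ge\frac12K^{1-n}\|Ef\|_{L^p(B_x)}$. The other caps contribute at most half of $\|Ef\|_{L^p(B_x)}$. In each significant cap choose an $H^{-1}$-cap $\theta$ with
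\[
\|Ef_\theta\|_{L^p(B_x)}\ge\tfrac12H^{1-n}\|Ef\|_{L^p(B_x)} .
\]
Among these, select a maximal sequence in which each $\xi(\eta_\theta)$ is at distance more than $K^{-2}$ from the span of any $k$ or fewer of its predecessors. If the sequence has at least $A$ terms, then $k\le n$ and its first $A$ terms form a $(k+1)$-transverse family. In this case
\[
\|Ef\|_{L^p(B_x)}\lesssim H^C\Br_{k+1}f(x).
\]
Otherwise the significant caps split into $O(A^k)$ families which are $k$-narrow. By \eqref{narrow} and Minkowski's inequality, we conclude that
\begin{equation}\label{split}
\mathcal S(f,w)\lesssim H^C\|w\Br_{k+1}f\|_{\ell^q}+A^kK^{\delta+\varepsilon}\Big(\sum_\tau\sup_{\tilde w}\mathcal S(f_\tau,\tilde w)^2\Big)^{\frac12},
\end{equation}
where $\tilde w$ runs over the translates of $w$.

Consider the first term. The points with $w\le R^{-1}$ contribute $O(H^C)$ by \eqref{triv}. For the remaining $O(\log R)$ dyadic values $\varpi$, the set $\{w\sim\varpi\}$ is an $(O(K^C\varpi^{-b}),R)$-set. So the first term is $O(H^CR^\sigma)$ by \eqref{hyp}.

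For the second term we use the Lorentz rescaling
\[
\mathcal Lz=\big(\xi(\eta_\tau)\cdot z,\ K^{-1}(z'+z_+\eta_\tau),\ K^{-2}z_+\big).
\]
It satisfies $\|\mathcal L\|\lesssim1$, $\det\mathcal L=K^{-n-1}$ and $\xi(\eta_\tau+\eta/K)\cdot z=\xi(\eta)\cdot\mathcal Lz$. Thus
\[
Ef_\tau=K^{-\frac{n-1}2}Eg\circ\mathcal L,\qquad \|g\|_2=\|f_\tau\|_2,
\]
where $g$ lives on $\Omega'=K(\Omega\cap\tau-\eta_\tau)$. We may assume that $\Omega'$ is nonempty. The preimage under $\mathcal L$ of an $(a,\rho)$-plank with direction $\eta$ is an $(a,K\rho)$-plank with direction $\eta_\tau+\eta/K$.

For $y\in K^2\Z^{n+1}$ put
\[
w'(y)=\Big(\sum_{x:\ \mathcal Lx\in B_y}\tilde w(x)^b\Big)^{\frac1b}.
\]
Then $[w']_{R/K^2,\Omega'}\lesssim K^{\omega/b}$, and $w'$ is supported in a time interval of length $2R/K^2$. If $\mathcal Lx\in B_y$, then $\mathcal LB_x$ lies in a fixed dilate $B_y^*$ of $B_y$. H\"older's inequality and a change of variables give
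\[
\Big(\sum_{x:\ \mathcal Lx\in B_y}\tilde w(x)^q\|Ef_\tau\|_{L^p(B_x)}^q\Big)^{\frac1q}\le K^{\frac{n+1}p-\frac{n-1}2}w'(y)\|Eg\|_{L^p(B_y^*)} .
\]
Summing in $y$ and using \eqref{sigma}, we get
\[
\mathcal S(f_\tau,\tilde w)\lesssim K^{2\sigma-\delta}\mathcal A(R/K^2)\|f_\tau\|_2 .
\]
Together with \eqref{split}, this proves \eqref{rec}.

We iterate \eqref{rec} fewer than $L/2$ times. Since $A^{kL}\lesssim H$, for $R=K^L$ we obtain
\[
\mathcal A(R)\lesssim H^CR^{\sigma+\varepsilon}=R^{\sigma+\varepsilon+C/M}.
\]
Now choose $M\ge C/\varepsilon$. Given a $(\gamma,R,\omega,\Omega)$-set $X$, we may assume that $R=K^L$, after enlarging $R$ and $\gamma$ by bounded factors. Let $w$ be the indicator function of $\{x\in K^2\Z^{n+1}:B_x\cap X\ne\emptyset\}$. Then $[w]_{R,\Omega}\lesssim\gamma^{1/b}$, and $w$ is supported in two time intervals of length $R$. The Sobolev inequality passes from the norms $L^p(B_x)$ to the values on $X$, at a cost of $K^C$. This completes the proof.
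\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
We apply Proposition \ref{reduction} in three ways.

\emph{The exponent $\kappa^*$.} Put $\omega_2=\alpha+1$ and $e_k=1-(n+1-\omega_k)/k$ for $2\le k\le n+1$. We first check that $e_k\le\kappa^*$. We have $e_2=\frac{\alpha-n+2}2$ and $e_{n+1}=\frac\alpha{n+1}$. For $3\le k\le n-1$, \eqref{omega} gives
\[
e_k\le1-(n+1-\alpha)\frac{k-1}{k^2}\le\frac\alpha{n+1},
\]
because $k^2\le(k-1)(k+2)\le(k-1)(n+1)$. Finally, $e_n=\frac1n(\alpha-1+\frac1n)$. This is at most $\frac\alpha{n+1}$ if $\alpha\le n-\frac1n$, and at most $\frac{\alpha-n+2}2$ if $\alpha\ge n-\frac1n$.

We now show, by downward induction on $k=n+1,\dots,2$, that for every $\varepsilon>0$
\begin{equation}\label{Sk}
\Lambda(X,\Omega)\lesssim\gamma^{\frac2k}R^{\kappa^*+\varepsilon}\quad\text{for all $(\gamma,R,\omega_k,\Omega)$-sets $X$.}
\end{equation}
Use Proposition \ref{reduction} with
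\[
q=2,\quad p=\tfrac{2k}{k-2},\quad b=k,\quad \delta=0,\quad \omega=\omega_k,\quad \sigma=\tfrac12\kappa^*,
\]
where $p=\infty$ if $k=2$. The estimate \eqref{narrow} holds by Lemma \ref{lem:narrow}, and the right side of \eqref{sigma} is $e_k$.

The hypothesis \eqref{hyp} is trivial for $k=n+1$. For $k\le n$, apply Theorem \ref{broad} (a) with $k+1$ in place of $k$, and then \eqref{Sk} for $k+1$ with $\varepsilon=1/M$. As $R^{1/M}\le H$ and $\gamma\ge1$,
\[
\sum_X(\Br_{k+1}f)^2\lesssim H^C\gamma^{\frac2{k+1}}R^{\kappa^*}\|f\|_2^2\le H^C\gamma^{\frac2k}R^{\kappa^*}\|f\|_2^2 ,
\]
which is \eqref{hyp}. This proves \eqref{Sk}. Its case $k=2$ is \eqref{d2} with $\kappa^*$ in place of $\kappa$.

\emph{The exponents $\kappa_k$.} Let $3\le k\le n+1$. Since $N(D)\lesssim\gamma D^\alpha$, Theorem \ref{broad} (b) gives
\[
\sum_X(\Br_kf)^2\lesssim H^C\gamma\max_{1\le D\le R}D^{\frac{(k-1)(2\alpha-n)+1}{2k}}\|f\|_2^2\le H^C\gamma R^{\kappa_k}\|f\|_2^2 .
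\]
Use Proposition \ref{reduction} with $k-1$ in place of $k$ and with
\[
q=b=2,\quad p=\infty,\quad \delta=\tfrac{k-3}2,\quad \omega=\alpha+1,\quad \sigma=\tfrac12\kappa_k .
\]
The right side of \eqref{sigma} is $\frac{\alpha-n+k-1}2\le\kappa_k$. This completes the proof of \eqref{d2}.

\emph{The $\ell^q$ estimate.} Let $\|f\|_2=1$, so that $\Br_3f\lesssim1$. For dyadic $\lambda$ let $Y=\{x\in X:\Br_3f(x)\sim\lambda\}$. By Theorem \ref{broad} (b),
\[
\lambda^2\#Y\lesssim H^C\max_{1\le D\le R}\min\big\{D,\ D^{-\frac{2n-1}6}(\#Y)^{\frac23}\big\}\le H^C\min\big\{R,\ (\#Y)^{\frac4{2n+5}}\big\}.
\]
Hence $\#Y\lesssim H^C\min\{R\lambda^{-2},\lambda^{-q_1}\}$. Summing in $\lambda$ gives $\|\Br_3f\|_{\ell^q(X)}\lesssim H^C$ for $q\ge q_1$. Now \eqref{dq} follows from Proposition \ref{reduction} with $k=2$, $p=\infty$, $b=q$, $\delta=0$ and $\omega=\alpha+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
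Slicing $\Gamma_R(1)$ into vertical translates of the cone reduces \eqref{frac} to
\begin{equation}\label{half}
\|e^{it\sqrt{-\Delta}}h\|_{L^q(d\mu)}\lesssim\langle\mu\rangle_\alpha^{1/q}R^s\|h\|_2
\end{equation}
for $\widehat h$ supported in $\{|\xi|\sim R\}$. Divide this annulus into $O(1)$ pieces. For each piece,
\[
e^{it\sqrt{-\Delta}}h(x)=R^{n/2}Ef(R\mathcal O(x,t)),\qquad \|f\|_2\lesssim\|h\|_2,
\]
where $\mathcal O$ is a fixed invertible linear map.

For $z\in\Z^{n+1}$ let $w(z)$ be $R^\alpha\langle\mu\rangle_\alpha^{-1}$ times the $\mu$-measure of the set $(R\mathcal O)^{-1}(z+[0,1)^{n+1})$. Then $w\lesssim1$, and each dyadic level set $\{w\sim\varpi\}$ is an $(O(\varpi^{-1}),O(R))$-set. The values $\varpi\le R^{-n-1}$ are negligible. Applying Theorem \ref{discrete} to the other $O(\log R)$ level sets, we obtain \eqref{half} in two cases:
\[
q=2,\ \ s>\tfrac{n-\alpha+\kappa}2;\qquad\qquad q\ge q_1,\ \ s>s(\alpha,q,n).
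\]
The first case is (i). Also, \eqref{half} is trivial for $q=\infty$ and $s=\frac n2$.

We turn to (ii). If $\alpha\le\alpha_*$, then $\kappa_k=0$ for $k=\lfloor n/2\rfloor+1$, and $\alpha\le n-2$. Interpolation between $q=2$ and $q=\infty$ gives every $s>\frac n2-\frac\alpha q=s(\alpha,q,n)$.

If $\alpha\ge\alpha^*$, then $\kappa^*=\frac{\alpha-n+2}2$, so (i) gives every $s>s(\alpha,2,n)$. Moreover
\[
q_\alpha:=\frac{2(\alpha+1)}{n-1}\ge\frac{2(n^2-3)}{(n-1)^2}\ge q_1 ,
\]
where the last inequality is equivalent to $n\ge4$. Since $s(\alpha,q,n)$ is affine in $1/q$ for $2\le q\le q_\alpha$ and for $q\ge q_\alpha$, interpolation gives the result for all $q\ge2$.

In both cases the range $1\le q\le2$ follows from H\"older's inequality and $\|\mu\|\lesssim\langle\mu\rangle_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wave}]
We may assume that $\mu$ is supported in $\overline{B(0,1)}$. Write
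\[
u=\cos(t\sqrt{-\Delta})f+\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}\,g .
\]
The low frequency part is bounded pointwise by the right side of \eqref{fstr}. To the dyadic pieces we apply \eqref{half}, and its reflection in time, with a slightly smaller $s$, and sum the geometric series.
\end{proof}

\section{Sharpness and comparison with earlier bounds}\label{sec:sharp}

By \cite[Proposition 1.5]{CHL}, \eqref{frac} can hold for all $\alpha$-dimensional measures only if $s\ge s(\alpha,q,n)$. When $\alpha>1$, the same proposition gives $s\ge\frac{n+2-\alpha}4$ for every $q\ge1$. So Theorem \ref{cone} (ii) is sharp up to the endpoint for $q\ge2$, and for all $q\ge1$ when $\alpha\ge\alpha^*$.

We compare Theorem \ref{cone} (i) with earlier results, writing them all in the form $s>\frac12(n-\alpha+\kappa')$.

For $\frac{n-1}2<\alpha<\frac{n+1}2$ the best previous value was $\kappa'=\frac{2\alpha-n+1}4$, from \cite{CHL}. This is strictly larger than
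\[
\kappa_3=\max\Big\{0,\ \frac{\alpha-n+2}2,\ \frac{4\alpha-2n+1}6\Big\}.
\]

For $\frac{n+1}2<\alpha<n$ the best previous value is that of \cite{DHL}. It is piecewise affine. It equals $\frac{2\alpha-1}{2n}$ up to the first vertex, which lies at $\alpha=\frac{n^2-5}{2(n-2)}$. It equals $\frac{n-2}{n-1}$ at the second vertex $\alpha=n-1$, and it equals $\frac{\alpha-2}{n-2}$ from the third vertex $\alpha=n-\frac{n-2}{3n-2}$ on. Since $\kappa^*$ is convex, comparison at the vertices shows that $\kappa^*<\kappa'$, except when $n=4$ and $\alpha\ge\frac{19}5$, where both are sharp.

At $\alpha=\frac{n+1}2$ we have $\kappa=\frac12$, and we obtain no improvement. The optimal exponent for $q=2$ remains unknown for $\alpha_*<\alpha<\alpha^*$.

\end{document}
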